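\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\PMap}{PMap}
\newcommand{\Pc}[1]{\overline{\PMap_c(#1)}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\So}{S^{\mathrm o}}
\newcommand{\bY}{\mathbf Y}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}

\title{Torsion and universality in the abelianizations\\ of big mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
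We prove a dichotomy for the closure of the compactly supported mapping class group of an infinite type surface with arbitrary boundary: either it is perfect, or its homology has uncountable torsion in every positive degree. This answers questions of Domat and of Palmer and Wu. In genus at least three we also compute the abelianization modulo torsion. We then show that every countable abelian group is the abelianization of the mapping class group of a planar surface. If noncompact boundary is allowed, every non-archimedean abelian Polish group occurs.
\end{abstract}

\tableofcontents

\section{Introduction}

In this paper a surface is connected, orientable and second countable, and it may have compact or noncompact boundary components. The \emph{mapping class group} $\Map(S)$ consists of the orientation preserving homeomorphisms fixing $\partial S$ pointwise, up to isotopies fixing $\partial S$. If $\pi_1(S)$ is not finitely generated, then $S$ has \emph{infinite type} and $\Map(S)$ is called \emph{big}. We write $\PMap(S)$ for the kernel of the action on the ends, and $\Pc S$ for the closure of the subgroup of compactly supported classes. Homology means the integral homology of the underlying discrete group, so $H_1$ is the abelianization.

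Pure mapping class groups of finite type surfaces are perfect in genus at least three \cite{Po,FM}. Aramayona, Patel and Vlamis asked for the low-dimensional homology of the big groups \cite[Problem 8]{APV}. For $\Pc S$ it is known when $H_1$ vanishes. A \emph{Disk with Handles} is a disk with a closed totally disconnected subset of its boundary deleted and with infinitely many handles attached, accumulating at deleted points.

\begin{theorem}[Domat \cite{Do}, Dickmann \cite{Di}]\label{known}
For $S$ of infinite type, $\Pc S$ is perfect exactly when $S$ is obtained from a finite connected sum of Disks with Handles by adding finitely many punctures and compact boundary components.\footnote{Surfaces are identified here if they differ by deleting a closed totally disconnected set from the boundary, which does not change the group.}
\end{theorem}

Much less is known about what the abelianization is when it does not vanish. For surfaces with compact boundary, Domat found a summand $\bigoplus_{2^{\aleph_0}}\Q$ and asked whether there is any torsion \cite[Question 11.3]{Do}. Palmer and Wu \cite{PW} constructed uncountably many classes of infinite order in every positive degree. They also observed that in genus two an element of order $10$ is inherited from a compact subsurface. They then asked whether $H_1$ can have torsion that is not supported on a finite type subsurface, and whether its torsion can be uncountable. Our first theorem answers these questions for all surfaces.

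\begin{thmA}
Let $S$ be an infinite type surface and $G=\Pc S$. Either $G$ is perfect, or both of the following hold.
\begin{itemize}
\item For every $n\ge1$, the group $H_n(G)$ contains a copy of $(\Z/2)^{\N}$.
\item If $S$ has genus at least three, then
\[H_1(G)/\mathrm{torsion}\ \cong\ \Z^{\N}\big/\textstyle\bigoplus_{\N}\Z .\]
\end{itemize}
If the interior of $S$ has infinitely many ends, the first statement also holds for $\PMap(S)$.
\end{thmA}

Only countably many classes are supported on finite type subsurfaces, so both questions of Palmer and Wu have a positive answer whenever $G$ is not perfect. This includes every infinite type surface without boundary. For the Loch Ness Monster, which has one end, infinite genus and no boundary, $G$ is the whole mapping class group.

For the full groups $\Map(S)$ several kinds of behavior were known. Deleting a Cantor set from a finite type surface does not change $H_1$ \cite{CC}. For a large class of tame surfaces $H_1$ is finitely generated \cite[Theorem 1.4]{FPR}, while for the plane minus an infinite closed discrete set it is uncountable \cite{MT}. Counting the handles or the ends of a given type that cross a curve gives homomorphisms to $\Z$ \cite{APV,MR}. One might expect a countable abelianization to be assembled from such counts and from finite type contributions. We show that there is no restriction at all.

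\begin{thmB}
For every countable abelian group $A$ there is a connected open subset $S$ of the sphere with $H_1(\Map(S))\cong A$.
\end{thmB}

So $\Z/7$, $\Q$ and $\Q/\Z$ are abelianizations of mapping class groups. Taking the topology into account, we can give the complete list. A topological group is \emph{non-archimedean} if its open subgroups form a neighborhood basis of the identity.

\begin{thmC}
For an abelian topological group $A$, the following are equivalent.
\begin{enumerate}[(i)]
\item $A$ is Polish and non-archimedean.
\item For some surface $S$, the quotient of $\Map(S)$ by the closure of its commutator subgroup is topologically isomorphic to $A$.
\item Statement (ii) holds with $S$ an open subset of the plane.
\item Statement (ii) holds for a planar surface $S$ with noncompact boundary such that the commutator subgroup of $\Map(S)$ is closed, and each of its elements is a product of ten commutators.
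\end{enumerate}
\end{thmC}

By (iv), the $p$-adic integers and $(\Z/p)^{\N}$ are abelianizations of mapping class groups for every prime $p$.

Theorem A does not identify the torsion subgroup of $H_1(G)$ completely. In particular, we do not prove or disprove the existence of odd torsion for the Loch Ness Monster.

\section{Outline}

Section \ref{background} collects the results that we quote.

In Section \ref{words} we embed a Cartesian power of a free group in $\Pc S$, and we recover the free words from the subsurface projections of a mapping class. Domat's proofs use real valued quasimorphisms, which cannot detect torsion. We instead use many maps to the free group at once, arranged so that for any two elements only boundedly many of the maps fail to be multiplicative. For integer valued counting functions this idea is due to Rhemtulla \cite{Rh}, and it was developed for acylindrically hyperbolic groups in \cite{BBF}. Reading off the sizes of syllables is modeled on Rolli \cite{Ro}. The torsion itself comes from a theorem of Kharlampovich and Myasnikov about free groups.

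In Section \ref{measures} we construct spaces of ends carrying a finitely additive measure which takes values in a given abelian group and is preserved by every homeomorphism. The construction exploits the failure of cancellation for Stone spaces, discovered by Kinoshita and Hanf and shown to be very general by Ketonen \cite{Ki,Ha,Ke}. We need to control all clopen subsets simultaneously, and we give a direct construction.

Section \ref{main} proves Theorems A and B. Section \ref{extending} proves Theorem C, using a version for the full mapping class group of the fragmentation lemma of Domat and Dickmann \cite[Lemma 5.3]{Di}.

The following example shows how counting can lead to torsion. Suppose that a space has $a(k)$ points of the $k$th type from one list of local types, and $b(k)$ points of the $k$th type from a second list, where $a$ and $b$ are polynomials. After adding a suitable auxiliary space, a homeomorphism can change $b$, though it must keep $a$. With another auxiliary space it can change $a$ and must keep $b$. If we only allow spaces with $a(0)\equiv b(0)\pmod 7$, then this common residue is the only invariant that survives.

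\section{Background}\label{background}

\subsection{Big Mapping Class Groups}

The group $\Map(S)$ is Polish. For each compact subsurface $K$, the classes with a representative fixing $K$ pointwise form an open subgroup, and these subgroups are a basis at the identity. If at most one end is accumulated by genus, then $\Pc S=\PMap(S)$; see \cite{PV} and \cite[Theorem 5.2]{Di}.

Write $\So$ for the interior of $S$. Restriction is a continuous homomorphism $\Map(S)\to\Map(\So)$. It takes $\PMap(S)$ into $\PMap(\So)$ and $\Pc S$ into $\Pc{\So}$. A compact set $K\subset S$ is covered by finitely many disks and half-disks, so all but finitely many ends of $\So$ have a neighborhood missing $K$. An end of $\So$ is \emph{interior} if it has such a neighborhood for every $K$. The other ends come from the compact boundary components and from the boundary chains of \cite{Di}. We use Theorem \ref{known} in the following form.

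\begin{theorem}[{\cite[Theorem A and Section 5.3]{Di}}]\label{perfect}
Let $S$ have infinite type. If $\So$ has finitely many ends and no interior end is accumulated by genus, then $\Pc S$ is perfect.
\end{theorem}

\subsection{Stone Spaces}

A \emph{Stone space} is a compact, metrizable, totally disconnected space, possibly empty. We call its clopen subsets \emph{pieces}, and we write $X+Y$ for disjoint union. A \emph{copy} of $Y$ in $X$ is a piece homeomorphic to $Y$.

\begin{theorem}[Vaught; see {\cite[Section 5]{Ko}}]\label{vaught}
Let $\approx$ be a symmetric relation on Stone spaces such that $X\approx\emptyset$ implies $X=\emptyset$. Suppose that whenever $X_1+X_2\approx Y$, we can write $Y=Y_1+Y_2$ with $X_i\approx Y_i$. Then related spaces are homeomorphic.
\end{theorem}

\begin{lemma}[see {\cite[Chapter 13]{Mo}}, \cite{Ri}]\label{extend}
Let $E,E'$ be Stone subspaces of the interior of a compact surface $M$. Every homeomorphism $E\to E'$ extends to a homeomorphism of $M$ supported in a closed disk in the interior.
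\end{lemma}

We identify homeomorphisms of $M\setminus E$ with those of the pair $(M,E)$. Disks in $M$ are closed and have boundary missing $E$. The \emph{content} of a region is its intersection with $E$. Disjoint pieces of $E$ are the contents of disjoint disks. If a homeomorphism of $E$ takes the content of one interior disk to the content of another, then it is induced by a homeomorphism of $M$ taking the first disk to the second. To see this, match the disks and apply Lemma \ref{extend} inside and outside.

\subsection{Commutators}

We write $\operatorname{cl}$ for commutator length.

\begin{theorem}[Kharlampovich--Myasnikov {\cite[Theorem 3]{KM}}; see also {\cite[Section 1.2]{BIF}}]\label{km}
There are a nonabelian free group $F$ of finite rank and a sequence $w_m\in[F,F]$ such that $\operatorname{cl}(w_m)\to\infty$ while $\operatorname{cl}(w_m^2)$ is bounded.
\end{theorem}

\begin{theorem}[Burago--Ivanov--Polterovich {\cite[Theorem 2.2]{BIP}}]\label{bip}
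Let $H\le G$. Suppose that for every $k$ there is $t\in G$ such that the subgroups $t^iHt^{-i}$, $0\le i\le k$, commute pairwise. Then each element of $[H,H]$ is a product of two commutators in $G$.
\end{theorem}

\subsection{Projection Complexes}

Two subsurfaces \emph{overlap} if their boundaries intersect essentially. Let $\bY$ be a family of isotopy classes of pairwise overlapping finite type subsurfaces of $\So$, invariant under a group $H\le\Map(S)$. For us they will be annuli or five-holed spheres. Subsurface projections satisfy the projection axioms \cite[Section 3.4]{Do}. By \cite[Theorem 4.1]{BBFS}, the projection distances can be changed by a bounded amount to give symmetric $H$-invariant functions $d_Y(X,Z)$ satisfying the strong projection axioms.

Given a constant $C$, call distinct $X,Z\in\bY$ \emph{adjacent} if $d_Y(X,Z)\le C$ for all other $Y$. Any given pair is adjacent once $C$ is large. In a path $X_0,\dots,X_k$, the \emph{angle} at an interior vertex $X_i$ is $d_{X_i}(X_{i-1},X_{i+1})$. The path is \emph{standard} if all its angles exceed $C$.

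\begin{theorem}[\cite{BBFS}]\label{paths}
For all sufficiently large $C$, any two vertices are joined by a unique standard path. Each side of a triangle of standard paths has at most two vertices that lie on neither of the other sides.
\end{theorem}

In \cite{BBFS}, existence is Proposition 2.3 with Lemma 3.1, uniqueness follows from Proposition 2.3 and Lemma 2.4, and the statement about triangles is Lemma 3.6.

\section{Reading Words from Mapping Classes}\label{words}

\subsection{A Single Orbit of Subsurfaces}

Let $F$ be the group in Theorem \ref{km}, with basis $\mathcal B$.

\begin{lemma}\label{level}
Let $H$ and $\bY$ be as above. Suppose that $s,s'\in H$ fix distinct elements $Y,Y'\in\bY$, respectively, and that $d_Y(Y',s^eY')$ and $d_{Y'}(Y,s'^eY)$ tend to infinity with $e$. For each $m\ge1$ there are a homomorphism $\iota_m:F\to\langle s,s'\rangle$ and maps $\psi_1,\dots,\psi_m:H\to F$ with the following properties.
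\begin{enumerate}[(i)]
\item $\psi_j(g)$ depends only on $gY$, and is trivial if $gY=Y$.
\item For any $g,h\in H$, we have $\psi_j(gh)=\psi_j(g)\psi_j(h)$ for all but at most $15$ values of $j$.
\item $\psi_j(\iota_m(w))=w$ for all $w\in F$ and all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $C$ so that Theorem \ref{paths} holds and $Y,Y'$ are adjacent. Define the \emph{size} of a power $u$ of $s$ by $|u|=d_Y(Y',uY')$, and that of a power $v$ of $s'$ by $|v|=d_{Y'}(Y,vY)$. Inversion preserves size. For $x\in\mathcal B$ and $0\le j\le m+1$, choose powers $u_{x,j}$ of $s$ and $v_{x,j}$ of $s'$ whose sizes are all distinct and greater than $C$. Taking rapidly growing exponents, we may also assume that
\[|u_{x,0}^{-1}u_{y,0}|>C\quad\text{and}\quad |v_{x,m+1}v_{y,m+1}^{-1}|>C\qquad(x\ne y).\]
Set
\[\iota_m(x)=u_{x,0}v_{x,0}\,u_{x,1}v_{x,1}\cdots u_{x,m+1}v_{x,m+1}.\]

For a finite list $\lambda$ of numbers and $1\le j\le m$, define $r_j(\lambda)\in F$ by going through all pairs of consecutive entries in order. Write down $x$ for each pair $(|u_{x,j}|,|v_{x,j}|)$, write down $x^{-1}$ for each pair $(|v_{x,j}|,|u_{x,j}|)$, and ignore all other pairs. A given pair is used by at most one $j$. The reversed list $\bar\lambda$ satisfies $r_j(\bar\lambda)=r_j(\lambda)^{-1}$. Let $\lambda(X,Z)$ be the list of angles of the standard path from $X$ to $Z$, and put
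\[\psi_j(g)=r_j(\lambda(Y,gY)).\]
Property (i) is immediate.

For (ii), consider a triangle of standard paths with corners $Z_1,Z_2,Z_3$. Subpaths of standard paths are standard. By uniqueness, the two sides leaving a corner meet exactly in a common initial segment. If some vertex lies on all three sides, the triangle is a tripod. Otherwise the three common segments are disjoint, and by Theorem \ref{paths} each side has at most two vertices outside them. In either case there are lists $\alpha_i$ such that
\[\lambda(Z_i,Z_k)=\alpha_i\,c_{ik}\,\bar\alpha_k\qquad(i<k),\]
where each $c_{ik}$ has at most four entries. On each side at most five consecutive pairs lie in neither $\alpha_i$ nor $\bar\alpha_k$. Hence, with at most $15$ exceptional values of $j$, we have $r_j(\lambda(Z_i,Z_k))=r_j(\alpha_i)r_j(\alpha_k)^{-1}$ for all three sides. Taking the corners $Y,gY,ghY$ and using invariance gives (ii).

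For (iii), substitute the definition of $\iota_m$ into a nontrivial reduced word $w$. Two syllables merge at each subword $x^{-1}y$ or $xy^{-1}$, with $x\neq y$ in $\mathcal B$, and nowhere else. Thus $\iota_m(w)=t_1\cdots t_k$, where the $t_i$ are alternately powers of $s$ and $s'$ and have size greater than $C$. Let $V_i$ be $Y$ or $Y'$ according as $t_i$ is a power of $s$ or $s'$, and let $V_i'$ be the other one. Define
\[X_0=V_1',\qquad X_i=t_1\cdots t_{i-1}V_i\quad(1\le i\le k),\qquad X_{k+1}=t_1\cdots t_kV_k'.\]
The triple $(X_{i-1},X_i,X_{i+1})$ is a translate of $(V_i',V_i,t_iV_i')$. So this is a standard path with angles $|t_1|,\dots,|t_k|$. Moreover $Y\in\{X_0,X_1\}$ and $\iota_m(w)Y\in\{X_k,X_{k+1}\}$. Therefore $\lambda(Y,\iota_m(w)Y)$ is this list of sizes, possibly without its first or last entry.

A pair involving the first syllable, the last syllable or a merged syllable contains an unmerged syllable of index $0$ or $m+1$. All such pairs are ignored by $r_1,\dots,r_m$. Among the other pairs, $r_j$ uses exactly one for each letter of $w$, and it records that letter. This proves (iii).
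\end{proof}

\subsection{Passing to Infinity}

Let $\N=\{1,2,\dots\}$ and $J=\{(m,j):1\le j\le m\}$. Call a subset of $J$ \emph{thin} if the number of its elements with first coordinate $m$ is bounded independently of $m$. For a group $\Gamma$, let $\Gamma^*$ be the quotient of $\Gamma^J$ by the normal subgroup of elements with thin support. For $z\in\Gamma^\N$, let $z^*\in\Gamma^*$ be the class of $(m,j)\mapsto z_m$.

\begin{proposition}\label{retract}
Let $S$ have infinite type and suppose that $G=\Pc S$ is not perfect. There are homomorphisms
\[F^\N\xrightarrow{\ \iota\ }G\xrightarrow{\ \Psi\ }F^*\qquad\text{with}\qquad\Psi(\iota(z))=z^*,\]
and $\iota$ takes finitely supported sequences to compactly supported classes. Whenever $\So$ has infinitely many ends, such homomorphisms exist and $\Psi$ extends to $\PMap(S)$.
\end{proposition}

\begin{proof}
By Theorem \ref{perfect} there are three cases. In the first two we specify a group $H\supset G$. Given any compact subsurface $K\subset S$, we then find a compact subsurface $\Sigma\subset\So\setminus K$ containing distinct members $Y,Y'$ of an $H$-orbit of pairwise overlapping subsurfaces.

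\emph{Case 1: $\So$ has infinitely many ends.} Let $H=\PMap(S)$. One of the finitely many components of $S\setminus K$ contains neighborhoods of infinitely many ends of $\So$. In it choose five disjoint neighborhoods of ends, each bounded by one curve, which together omit some end. Joining them by arcs gives a six-holed sphere $\Sigma$ that divides the ends of $\So$ into six nonempty parts. Let $Y\subset\Sigma$ be a five-holed sphere cut off by a curve $\delta$, and let $Y'$ be its image under a Dehn twist in $\Sigma$ that moves $\delta$.

Suppose that $g\in H$ and that $\partial Y$ and $\partial(gY)$ are disjoint. Both subsurfaces divide the ends into the same five parts. A curve of $\partial(gY)$ separates one part from four, whereas a nonperipheral essential curve in $Y$ separates two from three. So after isotopy, $Y$ is contained in $gY$ or is disjoint from it. If it were disjoint, four of the parts would lie in a single component of its complement. Hence $Y\subset gY$, and by symmetry $Y=gY$.

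\emph{Case 2: $\So$ has finitely many ends, at least two, and some interior end is accumulated by genus.} Let $H=G$. That end has a one-ended neighborhood $U$ missing $K$. Let $Y$ be an annulus about a nonperipheral curve in $U$ that cuts off the end, and let $Y'\ne Y$ be its image under a Dehn twist in $U$. Take any compact $\Sigma\subset U$ containing both. Distinct $G$-translates of an end-separating curve intersect \cite[Lemma 4.1]{Do}.

In these two cases choose $\Sigma_m\supset Y_m,Y_m'$ inductively so that the $\Sigma_m$ are disjoint and leave every compact subset of $S$. Let $s_m,s_m'$ be pseudo-Anosov classes or Dehn twists supported on $Y_m,Y_m'$. They satisfy the hypothesis of Lemma \ref{level} by \cite{MM}. That lemma gives $\iota_m$ and $\psi_{m,1},\dots,\psi_{m,m}$. Define
\[\iota(z)=\prod_m\iota_m(z_m)\in G,\qquad \Psi(g)=[(\psi_{m,j}(g))_{(m,j)\in J}]\quad(g\in H).\]
By (ii), $\Psi$ is a homomorphism. Since $\iota(z)Y_m=\iota_m(z_m)Y_m$, properties (i) and (iii) give $\Psi(\iota(z))=z^*$. By (i), $\Psi$ also kills every compactly supported class.

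\emph{Case 3: $S$ is the Loch Ness Monster.} Apply Case 2 to $S$ with one puncture. Forgetting the puncture is a surjection onto $G$ whose kernel is the point-pushing subgroup \cite[Appendix]{Do}. Point pushes are products of Dehn twists, so $\Psi$ descends to $G$. Compose $\iota$ with the forgetful map.
\end{proof}

\section{Measuring Spaces of Ends}\label{measures}

\subsection{An Invariant Measure}

For $k\ge1$, let $Q_k$ be obtained by identifying a point of a Cantor set with the last point of the ordinal interval $[0,\omega^k]$. The wedge point is the only point of the perfect kernel that is a limit of isolated points, and each of its clopen neighborhoods is homeomorphic to $Q_k$. Cantor--Bendixson rank distinguishes the different $Q_k$.

A \emph{$k$-point} of a space is the wedge point of a clopen copy of $Q_k$, and a \emph{marked point} is a $k$-point for some $k$. Thus $Q_k$ has one $k$-point and no other marked point. In particular, an accumulation point of marked points is never marked.

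Fix a countable abelian group $D$. Choose an additive map $\varphi:\Z[T]\to D$ such that every element of $D$ has the form $\varphi(T^r)$.

\begin{definition}
Let $\epsilon\in\{1,2\}$. A Stone space $X$ is \emph{$\epsilon$-polynomial} if for each piece $V\subset X$ there is $p_\epsilon(V)\in\Z[T]$ such that, for all large $k$, the number of $(2k+\epsilon)$-points in $V$ is $p_\epsilon(V)(k)$. We call $X$ \emph{admissible} if
\begin{enumerate}[(i)]
\item $X$ has no $1$-points and no $2$-points;
\item $X=X_1+X_2$ with $X_\epsilon$ an $\epsilon$-polynomial space;
\item $\varphi(p_1(V))=\varphi(p_2(V))$ for each piece $V$ that is both $1$-polynomial and $2$-polynomial.
\end{enumerate}
The \emph{measure} of $X$ is then $\mu(X)=\varphi(p_1(X_1))+\varphi(p_2(X_2))\in D$.
\end{definition}

Applying (iii) to the common refinement of two decompositions shows that $\mu$ is well defined. Pieces and finite sums of admissible spaces are admissible. The measure is additive and depends only on the homeomorphism type.

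For a subgroup $D'\le D$, let $\cJ(D')$ be the class of admissible spaces all of whose pieces have measure in $D'$. Each $Q_k$ with $k\ge3$ lies in $\cJ(0)$, as does every Stone space without marked points. For $X,Y\in\cJ(D')$, write $X\sim Y$ if $X+Z\cong Y+Z$ for some $Z\in\cJ(D')$. This is an equivalence relation compatible with sums.

\begin{lemma}\label{swindle}
If $X,Y\in\cJ(D')$ are $\epsilon$-polynomial and $p_\epsilon(X)=p_\epsilon(Y)$, then $X\sim Y$.
\end{lemma}

\begin{proof}
Let $p$ be the common polynomial. Choose $k_0\geq 1$ so that both spaces have exactly $p(k)$ marked points of index $2k+\epsilon$ for each $k\ge k_0$. Let $U_k$ be the sum of $p(k)$ copies of $Q_{2k+\epsilon}$. Starting with $X^{k_0}=X$ and $Y^{k_0}=Y$, remove disjoint neighborhoods of these points, one index at a time, to obtain
\[X^k\cong X^{k+1}+U_k,\qquad Y^k\cong Y^{k+1}+U_k .\]
No other marked point is removed at such a step.

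Choose $r$ with $\varphi(T^r)=-\varphi(2(T-k_0)p)$, and put $\epsilon'=3-\epsilon$. Let $W$ be the disjoint union, over $k\ge1$, of $k^r$ copies of $Q_{2k+\epsilon}$ and a countably infinite number of copies of $Q_{2k+\epsilon'}$. Let $Z$ be the one-point compactification of
\[Z'=W\sqcup\bigsqcup_{k>k_0}X^k\sqcup\bigsqcup_{k>k_0}Y^k .\]
Decomposing every $X^k$ with $k\geq k_0$ as above gives $X\sqcup Z'\cong Z'\sqcup\bigsqcup_{k\ge k_0}U_k$. The same holds with $Y$ in place of $X$. Compactifying gives $X+Z\cong Y+Z$.

It remains to check that $Z\in\cJ(D')$. The point at infinity is not marked. For $k\geq k_0$, the number of $(2k+\epsilon)$-points in $Z$ is $2(k-k_0)p(k)+k^r$. A piece missing infinity is a finite sum of pieces of $X$, of $Y$ and of spaces $Q_i$ with $i\geq3$. It is therefore $\epsilon$-polynomial and lies in $\cJ(D')$. Every other piece is the complement of one of these, so $Z$ is $\epsilon$-polynomial. A piece containing infinity has infinitely many $(2k+\epsilon')$-points for every $k\geq1$, so (iii) imposes no condition on it. Thus $Z$ is admissible. Our choice of $r$ gives $\mu(Z)=0$, and hence every piece has measure in $D'$.
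\end{proof}

\begin{proposition}\label{stable}
Every element of $D'$ is the measure of a space in $\cJ(D')$. If $X,Y\in\cJ(D')$ have equal measure, then $X\sim Y$.
\end{proposition}

\begin{proof}
Let $a,b\in\Z[T]$ be eventually nonnegative, with $\varphi(a)=\varphi(b)\in D'$. Let $X(a,b)$ be the one-point compactification of the disjoint union, over $k\geq1$, of $\max(a(k),0)$ copies of $Q_{2k+1}$ and $\max(b(k),0)$ copies of $Q_{2k+2}$. A piece has $(p_1,p_2)=(a,b)$ if it contains infinity, and $(0,0)$ otherwise. So $X(a,b)$ lies in $\cJ(D')$ and has measure $\varphi(a)$. Taking $a=b=T^r$ proves the first claim.

Write $X=X_1+X_2$ as in the definition, and let $a_\epsilon=p_\epsilon(X_\epsilon)$ and $a=a_1+a_2$. Lemma \ref{swindle} gives
\[X\sim X(a_1,a_1)+X(a_2,a_2)\sim X(a,a).\]
Likewise $Y\sim X(b,b)$ for some $b$, and $\varphi(a)=\mu(X)=\mu(Y)=\varphi(b)$. Two more applications give $X(a,a)\sim X(a,b)\sim X(b,b)$.
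\end{proof}

\subsection{Absorbing Spaces}\label{absorbing}

Fix subgroups $D=D_0\supset D_1\supset\cdots$. A Stone space has only countably many pieces. By closing up countably many times, we can therefore choose a countable set $\cC$ of homeomorphism types of admissible spaces such that the sets $\cC_n=\cC\cap\cJ(D_n)$ have the following properties.
\begin{itemize}
\item $\cC_n$ is closed under pieces and finite sums, and contains all pieces of $Q_1$ and $Q_2$ that miss the wedge point.
\item $\mu(\cC_n)=D_n$.
\item If $X,Y\in\cC_n$ have equal measure, then $X+Z\cong Y+Z$ for some $Z\in\cC_n$.
\end{itemize}

\begin{lemma}\label{L}
There are Stone spaces $L_n$, $n\ge0$, each with a Cantor subset called its core, such that the following hold.
\begin{enumerate}[(i)]
\item Every piece of $L_n$ that meets the core is homeomorphic to $L_n$, and $L_n+W\cong L_n$ for every piece $W$ of $L_n$.
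\item The two-point compactification of $\Z\times L_n$ is homeomorphic to $L_n$.
\item $L_n$ contains a copy of $L_{n+1}$ and of every member of $\cC_n$.
\item $L_n$ has no $2$-points. Every piece of $L_n$ without $1$-points misses the core and belongs to $\cC_n$.
\end{enumerate}
There are also spaces $R_n$ with the same properties, with $1$-points and $2$-points interchanged.
\end{lemma}

\begin{proof}
List $Q_1$ and the members of $\cC_n$ as $W_{n,0},W_{n,1},\dots$, each occurring infinitely often. For a finite word $w$ in $\{0,1,2\}$, let $\nu(w)$ be the number of $2$'s in $w$, and let $\ell(w)$ be the length of its longest suffix without a $2$. As a set, let
\[L_n=\{0,1,2\}^\N\sqcup\bigsqcup_w W_{n+\nu(w),\ell(w)} .\]
The \emph{cone} at $w$ consists of the infinite words beginning with $w$ and the summands whose index begins with $w$. The cones and the open subsets of the summands are a basis for a topology making $L_n$ a Stone space. Its core is $\{0,1\}^\N$.

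Every cone contains infinitely many $1$-points. So no infinite word is marked, and a piece without $1$-points lies in finitely many summands. This gives (iv). The complement of the core is the disjoint union, over binary words $w$, of the summand indexed by $w$ and the cone at $w2$. That cone is a copy of $L_{n+1}$, and (iii) follows.

Let $\mathcal L$ consist of the finite sums of pieces of $Q_1$, of $L_{n+1}$ and of members of $\cC_n$. Call a Stone space \emph{full} if it has a Cantor subset $P$ with two properties: every piece missing $P$ lies in $\mathcal L$, and every piece meeting $P$ contains a copy of each member of $\mathcal L$ that misses $P$. The space $L_n$ is full, and in a full space every piece meeting $P$ is full.

Relate two spaces if they are homeomorphic or both full. A splitting of a full space has either two full parts, or one full part and one part in $\mathcal L$. Either kind can be matched in any other full space. By Theorem \ref{vaught}, all full spaces are homeomorphic. Each space in (i) and (ii) is full, so these statements follow. For $R_n$, use $Q_2$ in place of $Q_1$.
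\end{proof}

\section{Main Results}\label{main}

\subsection{Proof of Theorem A}

An abelian group $B$ is \emph{cotorsion} if $\operatorname{Ext}(\Q,B)=0$. Equivalently, every system
\[x_n=b_n+(n+1)x_{n+1}\qquad(n\ge1)\]
with $b_n\in B$ has a solution in $B$. Quotients of cotorsion groups are cotorsion. A torsion-free cotorsion group $B$ is determined up to isomorphism by the rank of its maximal divisible subgroup and the dimensions of the vector spaces $B/pB$ \cite[Sections 40 and 54]{Fu}. The next lemma is a standard approximation argument; compare \cite{HH}.

\begin{lemma}\label{cotorsion}
If $N$ is a dense normal subgroup of a Polish group $G$ and $G/N$ is abelian, then $G/N$ is cotorsion.
\end{lemma}

\begin{proof}
Fix a complete metric on $G$ and elements $b_m\in G/N$. We choose representatives $g_m$ of $b_m$ inductively. Set $x_{m,m}=g_m$ and $x_{n,m}=g_n(x_{n+1,m})^{n+1}$ for $n<m$. As $g_m$ tends to the identity, $x_{n,m}$ tends to $x_{n,m-1}$. Every coset of $N$ is dense, so we can arrange that these two elements are within $2^{-m}$ for all $n<m$. The limits $x_n=\lim_m x_{n,m}$ satisfy $x_n=g_nx_{n+1}^{n+1}$.
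\end{proof}

\begin{proof}[Proof of Theorem A]
Let $H=G$ if $G$ is not perfect, or let $H=\PMap(S)$ if $\So$ has infinitely many ends. Take $\iota$ and $\Psi$ from Proposition \ref{retract}, and $w_m$ from Theorem \ref{km}. For $I\subset\N$, let $w^I\in F^\N$ have entry $w_m$ for $m\in I$ and trivial entries elsewhere. Fix $x\in\mathcal B$, and define $x^I$ in the same way from the constant sequence $x$.

\emph{Torsion.} Partition $\N$ into infinite sets $N_1,\dots,N_n$. For a group $\Gamma$, let $\Gamma_i^*$ be the quotient of $\Gamma^*$ that retains only the coordinates with $m\in N_i$.

For $I\subset N_1$, the square of $w^I$ is a product of commutators in $F^{N_1}$, since $\operatorname{cl}(w_m^2)$ is bounded. Hence $I\mapsto[w^I]$ is a homomorphism $(\Z/2)^{N_1}\to H_1(F^{N_1})$. Let $\beta_I$ be the image of $[w^I]$ in $B_1=H_1(F_1^*)$. If $\beta_I=0$, then for some $k$ the element $(w^I)^*$ is a product of $k$ commutators. This equation holds in all coordinates outside a thin set. For every large $m\in I$ it therefore holds in some coordinate $(m,j)$, which gives $\operatorname{cl}(w_m)\le k$. Thus $\beta_I\ne0$ whenever $I$ is infinite.

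For $i\ge2$ let $B_i=\Z_i^*$, and map $F_i^*$ to $B_i$ by the exponent sum of $x$. We obtain homomorphisms
\[F^{N_1}\times\langle x^{N_2}\rangle\times\dots\times\langle x^{N_n}\rangle
\xrightarrow{\ \iota\ }H\longrightarrow B_1\times\dots\times B_n\]
whose composite is a product of maps between corresponding factors. Define
\[c_I=\iota_*\bigl([w^I]\times[x^{N_2}]\times\dots\times[x^{N_n}]\bigr)\in H_n(H).\]
The image of $c_I$ is $\beta_I\otimes1\otimes\dots\otimes1$ in the K\"unneth summand $B_1\otimes\dots\otimes B_n$ of $H_n(B_1\times\dots\times B_n)$. For $i\geq2$, the constant $1$ generates a pure infinite cyclic subgroup of $B_i$, as one sees by looking at a single coordinate. Tensor products preserve pure inclusions, so $c_I\ne0$ for infinite $I$.

The homomorphism $I\mapsto c_I$ therefore has countable kernel. Its image is an elementary abelian $2$-group of cardinality $2^{\aleph_0}$, which is isomorphic to $(\Z/2)^\N$.

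\emph{The quotient by torsion.} Suppose that the genus is at least three, and let $B$ be $H_1(G)$ modulo torsion. The group $\PMap_c(S)$ is perfect, being the union of the images of the mapping class groups of compact subsurfaces of genus at least three. So $[G,G]$ is dense, and $B$ is cotorsion by Lemma \ref{cotorsion}.

Composing $\Psi$ with the exponent sum of $x$ gives a map $B\to\Z^*$, because $\Z^*$ is torsion-free. If $I$ and $I'$ have infinite symmetric difference, then $\iota(x^I)$ and $\iota(x^{I'})$ have different images in $(\Z/p)^*$. Since $|B|\le2^{\aleph_0}$, we conclude that $\dim B/pB=2^{\aleph_0}$ for all primes $p$.

Following Domat, consider next the sequence with entry $x^{m!}$ for $m\in I$ and trivial entries elsewhere. Its image in $B$ is divisible by every positive integer, since changing finitely many entries does not affect that image. As $B$ is torsion-free, the image lies in the maximal divisible subgroup. Varying $I$ gives $2^{\aleph_0}$ different elements of $\Z^*$, so this subgroup has rank $2^{\aleph_0}$.

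The group $\Z^\N/\bigoplus_\N\Z$ is torsion-free, and it is cotorsion by Lemma \ref{cotorsion}. The same sequences of exponents show that it has the same invariants as $B$. Hence the two groups are isomorphic.
\end{proof}

\subsection{Proof of Theorem B}

We use the spaces of Section \ref{absorbing}, and $M$ denotes a disk or a sphere. The first lemma is the usual infinite repetition argument, which was applied to self-similar spaces of ends in \cite{Ca,MT,FPR}.

\begin{lemma}\label{shift}
Let $E$ be a Stone subspace of the interior of $M$, and let $\Delta$ be an interior disk with content $W$. Suppose that $W$ is homeomorphic to a piece of $L_n$ and that $E\setminus W$ contains a copy of $L_n$. Then every class supported in $\Delta$ is a commutator in $\Map(M\setminus E)$. The same holds with $R_n$ in place of $L_n$.
\end{lemma}

\begin{proof}
Take a disk $B$, a homeomorphism $t$ of $B$ fixing $\partial B$, and a smaller disk $B_0$ whose translates $t^kB_0$ are disjoint and shrink to two distinct interior points as $k\to\pm\infty$. Embed $L_n$ in the interior of $B_0$, and let $P$ be the closure of the union of its translates. Let $B'\subset B_0$ be a disk whose content $W'$ is homeomorphic to $W$. By Lemma \ref{L}(i) and (ii), we have $P\setminus W'\cong L_n$.

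Enlarge $\Delta$ to a disk $\Delta^+$ whose content is the union of $W$ and a disjoint copy of $L_n$. By Lemma \ref{extend} we may identify $(\Delta^+,\Delta,E\cap\Delta^+)$ with $(B,B',P)$. If $f$ is supported in $B'$, then $a=\prod_{k\ge0}t^kft^{-k}$ is a homeomorphism of $(B,P)$, and $f=ata^{-1}t^{-1}$.
\end{proof}

Now let $E=L\sqcup R$ with $L\cong L_n$ and $R\cong R_n$. If $L'$ and $L''$ are images of $L$ under homeomorphisms of $E$, then $L'\setminus L''$ has no $1$-points and no $2$-points. It lies in $\cC_n$ by Lemma \ref{L}(iv). Set
\[[L':L'']=\mu(L'\setminus L'')-\mu(L''\setminus L').\]
This quantity is invariant under homeomorphisms, and additivity of $\mu$ gives $[L':L'']+[L'':L''']=[L':L''']$. Hence the \emph{flux}
\[\Phi(g)=[gL:L]\]
is a homomorphism $\Map(M\setminus E)\to D_n$.

\begin{proposition}\label{disk}
The flux induces an isomorphism $H_1(\Map(M\setminus E))\cong D_n$.
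\end{proposition}

\begin{proof}
Each element of $D_n$ is the measure of a piece $W\subset R$ belonging to $\cC_n$. Since $L+W\cong L$ and $R\setminus W\cong R$, some mapping class takes $L$ to $L\cup W$. So $\Phi$ is onto.

Call a piece of $E$ \emph{small} if it satisfies the hypothesis on $W$ in Lemma \ref{shift}, for $L_n$ or for $R_n$. Pieces belonging to $\cC_n$ are small, and so is any piece of $L$ or $R$ that does not contain the whole core of that space. We show in three steps that $\ker\Phi$ vanishes in $H_1$.

\emph{Step 1: Dehn twists.} Every curve bounds a disk. Let $q(W)\in H_1$ be the class of the twist about the boundary of a disk with content $W$. It is well defined and invariant under homeomorphisms of $E$, and it is zero when $W$ is small. For disjoint pieces, put
\[b(U,V)=q(U\cup V)-q(U)-q(V).\]
The lantern relation \cite{FM} says that $b(U\cup U',V)=b(U,V)+b(U',V)$ for disjoint $U,U',V$.

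Partition a given piece $W$ into pieces $W_i$, each contained in $L$ or in $R$, so finely that no two of them together contain either core. Then $q(W)=\sum_{i<j}b(W_i,W_j)$. Let $U,V$ be two of these pieces, with $U\subset L$, say. There are disjoint copies $U',U''$ of $L$ in $L\setminus(U\cup V)$. By Lemma \ref{L}(i), some homeomorphism supported on $U\cup U'\cup U''$ takes $U\cup U'$ to $U'$. Thus $b(U\cup U',V)=b(U',V)$, so $b(U,V)=0$. Hence $q(W)=0$.

\emph{Step 2: pure classes.} Cover $E$ by finitely many disjoint disks with small contents. Compactly supported classes are dense in the pure mapping class group, so a pure class agrees with one of them outside these disks. It is therefore a product of a compactly supported class and classes supported in the disks. The first factor is a product of Dehn twists, and the others are commutators.

It follows that the image of a mapping class in $H_1$ depends only on its action on $E$. This image is zero if the action is supported on a small piece. We may now work with homeomorphisms of $E$.

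\emph{Step 3: classes with zero flux.} Suppose that $\Phi(g)=0$. Then $X=gL\cap R$ and $Y=L\cap gR$ have equal measure, so $X+Z\cong Y+Z$ for some $Z\in\cC_n$. The pieces $L\setminus Y$ and $R\setminus X$ contain the cores, and hence contain copies $Z_1$ and $Z_2$ of $Z$. Choose $h$ supported on the small piece $X\cup Y\cup Z_1\cup Z_2$ with
\[h(X\cup Z_1)=Y\cup Z_1,\qquad h(Y\cup Z_2)=X\cup Z_2 .\]
Then $hg$ preserves $L$ and $R$. By symmetry it remains to treat a homeomorphism $f$ supported on $L$.

Choose a point $x$ of the core of $L$. After composing with an involution with small support, we may assume that $f(x)\ne x$. Choose a piece $U\subset L$ containing $x$ such that $U$ and $fU$ are disjoint and do not cover the core. Let $\sigma$ be the involution equal to $f$ on $U$, to $f^{-1}$ on $fU$, and to the identity elsewhere. Its support is small, and $\sigma f$ is supported on the small piece $L\setminus U$. So $f$ vanishes in $H_1$.
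\end{proof}

\begin{proof}[Proof of Theorem B]
Take $D_0=A$ and $D_n=0$ for $n\ge1$. Apply Proposition \ref{disk} to the sphere with a subspace homeomorphic to $L_0+R_0$ removed.
\end{proof}

\section{Extending Results}\label{extending}

\subsection{The Surfaces}

Let $A$ be a non-archimedean abelian Polish group. Choose a neighborhood basis of open subgroups $A=A_0\supset A_1\supset\cdots$ and a countable dense subgroup $D$. Put $D_n=D\cap A_n$, and let $L_n,R_n$ be the resulting spaces. Every series $\sum_{n\ge m}d_n$ with $d_n\in D_n$ converges in $A$, and these sums are exactly the elements of $A_m$.

\begin{construction}
We define two surfaces of the form $\Omega\setminus E$. Each comes with an exhaustion $\emptyset=K_0\subset K_1\subset\cdots$ of $\Omega$ by compact disks, each contained in the relative interior of the next.

For $S_1$, let $\Omega$ be the plane and let the $K_m$ be concentric round disks. For each $n\geq0$, embed disjoint sets $L_{n,0}\cong L_n$ and $R_{n,0}\cong R_n$ in the interior of $K_{n+1}\setminus K_n$.

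For $S_2$, let $\Omega$ be the closed upper half plane with the points $(i,0)$ removed, for $i=0,1,2,\dots$. For $n,j\ge0$, embed sets $L_{n,j}\cong L_n$ and $R_{n,j}\cong R_n$ in small disjoint disks centered at $(2n,2^{-j-2})$ and $(2n+1,2^{-j-2})$. Form $K_m$ from a large half-disk containing the sets with $n<m$ and missing the others, by deleting a small half-disk about each point $(i,0)$ with $0\le i<2m$. We do this so that $K_m$ contains the sets with $n,j<m$ and misses the rest.

In both cases let $L=\bigcup L_{n,j}$, $R=\bigcup R_{n,j}$ and $E=L\cup R$. We say that $L_{n,j}$ and $R_{n,j}$ have \emph{level} $n$.
\end{construction}

Mapping classes of either surface are represented by homeomorphisms of $(\Omega,E)$. For $S_1$, this holds because infinity is the only end accumulated by both $1$-points and $2$-points. For $S_2$, the homeomorphisms also extend over the deleted boundary points and fix them.

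One component $O$ of $\Omega\setminus K_m$, the \emph{outer} one, has as content all sets of level at least $m$. For it, put $T_O=L_{m,0}\cup R_{m,0}$. Any other component $O$ has content $\bigcup_{j\ge m}L_{n,j}$ or $\bigcup_{j\ge m}R_{n,j}$ for some $n<m$, and we put $T_O=L_{n,m}$ or $T_O=R_{n,m}$ accordingly. In all cases $T_O\subset K_{m+1}$. By Lemma \ref{L}(i) and (iii),
\begin{equation}\label{absorb}
\begin{gathered}
\text{a compact open subset of $E\cap O$ that contains}\\
\text{a copy of $T_O$ is homeomorphic to $T_O$.}
\end{gathered}
\end{equation}

Call a clopen subset $X\subset E$ \emph{neutral} if it has no $1$-points or $2$-points and does not accumulate at a deleted boundary point. Its part $X_n$ of level $n$ is compact and belongs to $\cC_n$. Set $\mu(X)=\sum_n\mu(X_n)\in A$. A compact open subset of $X$ lying in levels at least $m$ has measure in $A_m$. Thus $\mu(X)$ is the limit of $\mu(X')$ over the directed set of compact open subsets $X'\subset X$. In particular $\mu$ is additive and invariant under homeomorphisms. The difference of two translates of $L$ is neutral, so the formula $\Phi(g)=[gL:L]$ again defines a homomorphism $\Phi:\Map(S_i)\to A$.

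Choose an interior disk $B_n\subset K_{n+1}\setminus K_n$ with content $L_{n,0}\cup R_{n,0}$. For $d\in D_n$, Proposition \ref{disk} gives a homeomorphism $\sigma_n(d)$ supported in $B_n$ with flux $d$.

\begin{lemma}\label{open}
The homomorphism $\Phi:\Map(S_i)\to A$ is continuous, open and onto. If $g$ fixes $K_m$ pointwise, then $\Phi(g)\in A_m$.
\end{lemma}

\begin{proof}
Remove from $K_m$ disjoint open disks around the sets $L_{n,j}$ and $R_{n,j}$ that it contains. This leaves a compact subsurface of $S_i$. If $g$ fixes it pointwise, then $g$ preserves each complementary component, so $gL$ and $L$ differ only in levels at least $m$. Hence $\Phi(g)\in A_m$, and $\Phi$ is continuous. The products $\prod_{n\ge m}\sigma_n(d_n)$ realize all of $A_m$. For large $m$ they lie in any given neighborhood of the identity, so $\Phi$ is open. Taking $m=0$ shows that it is onto.
\end{proof}

\subsection{Fragmentation}

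\begin{lemma}\label{local}
Let $g$ represent a class in $\Map(S_i)$ and let $a\ge0$. For all large $b$, and all $c$ large in terms of $b$, there is a homeomorphism $h$ of $(\Omega,E)$ that fixes $\partial\Omega$, is supported in $\overline{K_c\setminus K_a}$, and agrees with $g$ on $K_{b+1}\setminus K_b$.
\end{lemma}

\begin{proof}
Take $b$ with $K_{a+1}\subset K_b\cap gK_b$, and $c$ with $K_{b+2}\cup gK_{b+2}\subset K_c$. Define $h$ to be $g$ on $K_{b+1}\setminus K_b$, and to be the identity on $K_a$, on $\partial\Omega$ and outside $K_c$.

Ignoring $E$, this extends to a homeomorphism of $\Omega$. For $S_1$ the remaining regions are disks and annuli with prescribed boundary maps. For $S_2$ they are disks, and they correspond because a system of disjoint arcs in a disk is determined, up to homeomorphism fixing the boundary, by its pairs of endpoints.

The remaining regions are of two kinds. For a component $O$ of $\Omega\setminus K_a$, the region $O\cap K_b$ is sent to $O\cap gK_b$. For a component $O$ of $\Omega\setminus K_{b+1}$, the region $O\cap K_c$ is sent to $g(O\cap g^{-1}K_c)$. In each case, \eqref{absorb} shows that the region and its image both have content homeomorphic to $T_O$. By Lemma \ref{extend} we can correct $h$ inside each region so that it preserves $E$.
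\end{proof}

For the rest of this subsection we work on $S_2$. Let $0=m_0<m_1<\cdots$ be even integers. A homeomorphism is \emph{layered} for this sequence if it fixes pointwise every \emph{gap} $K_{m_i}\setminus K_{m_i-1}$, $i\ge1$. It then preserves each \emph{block}, meaning the closure of a component of $K_{m_{i+1}}\setminus K_{m_i}$. Blocks are disks. For each $i$, the block lying in the outer component of $\Omega\setminus K_{m_i}$ is the \emph{main} block. The restriction of a layered homeomorphism to it has flux in $D_{m_i}$.

\begin{lemma}[Fragmentation]\label{fragment}
Every element of $\Map(S_2)$ is a product of two layered classes.
\end{lemma}

\begin{proof}
Given $g$, set $a_0=0$. Apply Lemma \ref{local} repeatedly, with $a=a_i$, to get odd numbers $b_i,c_i$ and a homeomorphism $h_i$, and put $a_{i+1}=c_i+1$. The product $h=\prod_ih_i$ is layered for $(a_i)$. The homeomorphism $h^{-1}g$ is layered for $0,b_0+1,b_1+1,\dots$.
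\end{proof}

\begin{lemma}\label{two}
A layered class $f$ with zero flux in each main block is a product of two commutators.
\end{lemma}

\begin{proof}
The blocks form a locally finite family with disjoint interiors. It therefore suffices to write each restriction of $f$ as a product of two commutators in the mapping class group of its block. Consider the block $\overline O\cap K_{m'}$, where $O$ is a component of $\Omega\setminus K_m$ and $m'\ge m+2$. After an isotopy, the restriction is supported in an interior disk $\Delta$ with content $E\cap O\cap K_{m'-1}$. This content contains $T_O$. The rest of the content of the block contains a copy of $T_O$, made of sets with $j=m'-1$. By \eqref{absorb}, both are homeomorphic to $T_O$.

If the block is not main, Lemma \ref{shift} applies. If it is main, then $T_O\cong L_m+R_m$, and by Proposition \ref{disk} the restriction lies in the commutator subgroup of $\Map(\Delta\setminus E)$. For every $k\geq1$, the space $T_O$ is a sum of $k$ copies of itself. Hence the content of the block is covered by $\Delta$ and $k$ further disjoint disks, all with homeomorphic contents. By Lemma \ref{extend}, some homeomorphism of the block permutes these disks cyclically and preserves $E$. Now apply Theorem \ref{bip}.
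\end{proof}

This proof is where the noncompact boundary is used. The boundary ends supply spare copies of $L_m$ and $R_m$ outside every compact subset of $\Omega$.

\subsection{Proof of Theorem C}

Each of (iii) and (iv) implies (ii). A quotient of a non-archimedean Polish group by a closed normal subgroup is again non-archimedean and Polish, so (ii) implies (i). Assume (i). By Lemma \ref{open}, $\Map(S_i)/\ker\Phi$ is topologically isomorphic to $A$. The kernel is closed and contains the commutator subgroup.

\begin{proof}[Proof of (iii)]
Let $g\in\Map(S_1)$ have zero flux, and fix $m$. Apply Lemma \ref{local} with $a=0$ and $b\ge m$, and redefine the resulting map to equal $g$ on $K_b$. We obtain $f$ supported in $K_c$ and agreeing with $g$ on $K_m$. Its flux lies in $D$, and it lies in $A_m$ by Lemma \ref{open}. So $f'=f\sigma_m(-\Phi(f))$ is defined. It agrees with $g$ on $K_m$, is supported in $K_c$, and has zero flux. The content of $K_c$ is homeomorphic to $L_0+R_0$, so $f'$ is a product of commutators by Proposition \ref{disk}. Letting $m\to\infty$ shows that $g$ lies in the closure of the commutator subgroup.
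\end{proof}

\begin{proof}[Proof of (iv)]
Let $g\in\Map(S_2)$ have zero flux. We must write $g$ as a product of ten commutators. If $f$ is layered for $(m_i)$, with flux $e_i$ in the $i$th main block, then Lemma \ref{two} applies to $f\prod_i\sigma_{m_i}(e_i)^{-1}$. By Lemma \ref{fragment}, it follows that $g$ is a product of four commutators and a class $s$ supported in the union of the $B_n$ with $n$ even.

Let $d_n\in D_n$ be the flux of $s$ in $B_n$. Then $\sum_nd_n=\Phi(g)=0$, and therefore
\[t_n:=\sum_{k<n}d_k=-\sum_{k\ge n}d_k\in D\cap A_n=D_n .\]
For even $n$ put $\tau_n=\sigma_n(t_{n+2})\,\sigma_{n+2}(-t_{n+2})$, which has zero flux. Let
\[u=\tau_0\tau_4\tau_8\cdots,\qquad v=\tau_2\tau_6\tau_{10}\cdots .\]
Then $u$ is layered for $0,4,8,\dots$ and $v$ is layered for $0,2,6,10,\dots$, and both have zero flux in every main block. The flux of $uv$ in $B_n$, for even $n$, is $t_{n+2}-t_n=d_n$. So $s(uv)^{-1}$ is layered for $0,2,4,\dots$, again with zero flux in every main block. By Lemma \ref{two}, $s$ is a product of six commutators, and $g$ is a product of ten.
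\end{proof}

\end{document}
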